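\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Ramanujan complexes without Jacquet--Langlands]
{Ramanujan Complexes without the Jacquet--Langlands Correspondence}
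\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lubotzky, Samuels and Vishne obtained Ramanujan complexes from
division algebras over function fields, using Lafforgue's theorem,
the global Jacquet--Langlands correspondence and the classification
of the residual spectrum. We prove that their complexes are Ramanujan
using only the first of these three results. We also recover their
non-Ramanujan quotients without the correspondence.
\end{abstract}

\maketitle

\section{Introduction}

A finite $(q+1)$-regular graph is Ramanujan when its eigenvalues,
other than $\pm(q+1)$, lie in the spectrum of the tree which covers
it. Cartwright, Sol\'e and \.Zuk \cite{CSZ} proposed to ask the same
of finite quotients of the Bruhat--Tits building $\B$ of $\PGL_d(F)$,
where $F$ is a non-archimedean local field. The adjacency operator is
then replaced by the commuting colored adjacency operators
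$A_1,\dots,A_{d-1}$. Let $\fS_d\subset\C^{d-1}$ be their joint
spectrum on the square-summable functions on the vertices of $\B$. An
eigenvector on a finite quotient is \emph{trivial} if it is a multiple
of a character of $\PGL_d(F)$.

\begin{defn}[\cite{CSZ}, \cite{LSV}]
A finite quotient of $\B$ is Ramanujan if $\fS_d$ contains the tuple
of eigenvalues of each of its non-trivial joint eigenvectors.
\end{defn}

Fix a global function field $k$ and a central division algebra $D$ of
degree $d\ge2$ over $k$. Write $T$ for the set of places where $D$
ramifies, and suppose that $D_\theta=D\otimes k_\theta$ is a division
algebra for all $\theta\in T$. Put $G=\PGL_d$ and
$G'=D^\times/k^\times$. Choose a place $\nu_0\notin T$, let
$F=k_{\nu_0}$, and let $R_0\subset k$ be the ring of elements integral
away from $\nu_0$. As in \cite[(5.1)]{LSV}, integral points of $G'$
refer to a linear embedding for which $G'(\cO_\theta)$ contains the
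image of $\cO_{D_\theta}^\times$ for $\theta\in T$. For a non-zero
ideal $I$ of $R_0$, the principal congruence subgroup $\Gamma(I)$ of
$G'(R_0)$ is a cocompact lattice in $G'(F)=G(F)$. We give new proofs
of Theorems 1.2 and 1.3 of \cite{LSV}.

\begin{thm}\label{T1}
For prime $d$, all the quotients $\Gamma(I)\bs\B$ are Ramanujan.
\end{thm}

\begin{thm}\label{T2}
{\rm(a)} For arbitrary $d$, the quotient $\Gamma(I)\bs\B$ is Ramanujan
whenever some $\theta\in T$ does not divide $I$.

{\rm(b)} For composite $d$, the quotient $\Gamma(I)\bs\B$ fails to be
Ramanujan for infinitely many $I$.
\end{thm}

The proof in \cite{LSV} moves an automorphic representation from $G'$
to $G$ by the global Jacquet--Langlands correspondence. It decides
whether the result is cuspidal by the classification of the residual
spectrum \cite{MW1}, and then applies Lafforgue's theorem \cite{L}.
The correspondence was a hypothesis in \cite{LSV}. Badulescu and Roche
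\cite{BR} later completed the proof by establishing it, using the
local correspondence for unitary representations and Lafforgue's
non-invariant trace formula. First \cite{Fi} follows the same route.
Li \cite{Li} relies on \cite{LRS} instead, but needs $D$ to ramify in
at least four places.

We keep Lafforgue's theorem on cusp forms for $\GL_n$, and simplify
the passage from $G'$ to $G$. No representation is transferred in our
proof of Theorems \ref{T1} and \ref{T2}(a). It uses neither the local
nor the global correspondence, and no truncation, continuation of
Eisenstein series, or residual spectrum.

The idea is as follows. Suppose that a non-trivial eigenvector has a
non-tempered Satake parameter $z$. At the places of $T$ we match the
level of $\Gamma(I)$ with explicit Euler--Poincar\'e functions on $G$.
At one place $\theta$, this function sees only very special
representations. If an automorphic representation of $G$ has one of
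them at $\theta$, then its parameter at $\nu_0$ is either tempered or
too large to be $z$. The Nullstellensatz then provides a test function
which acts as \emph{zero} on $L^2(G(k)\bs G(\A))$, and yet has the
orbital integrals of the projection onto the $z$-eigenspace for $G'$.
Integrating the two kernels along the diagonal shows that this
eigenspace vanishes.

Theorem \ref{T2}(b) follows from the same comparison of kernels. Its
examples come from residual representations, so there we do use the
spectral decomposition for $G$.

\begin{rem}
The tools have well-known sources. Killing Eisenstein series by a
relation between different places is an idea of Lindenstrauss and
Venkatesh \cite{LV}, developed in \cite{YZ}, \cite{BLZZ} and
\cite{CX}, and applied to pseudo-coefficients by Beuzart-Plessis
\cite{BP}. The closest statement, that of Cai and Xu \cite{CX},
assumes that the given Hecke eigenvalues are not Eisenstein. Here that
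is the point at issue, and we settle it by a size argument in the
spirit of the Manin--Drinfeld theorem. Forcing ellipticity at an
auxiliary place is due to Flicker and Kazhdan \cite{FK} (see also
\cite{Fl}), whose formula requires a supercuspidal component. Our
Euler--Poincar\'e functions are variants of those of Kottwitz
\cite{Ko}; compare \cite{SS} and \cite{BKV}.
\end{rem}

Section \ref{local} contains the local theory. In Section \ref{compare}
we compare the kernels for $G$ and $G'$, and in Section \ref{global} we
apply Lafforgue's theorem. Theorems \ref{T1} and \ref{T2}(a) are proved
in Section \ref{proofs}, and Theorem \ref{T2}(b) in
Section \ref{composite}.

\section{The building and representations of the local group}
\label{local}

Throughout this section $F$ is any completion of $k$, with valuation
$\nu$, integers $\cO$, uniformizer $\varpi$ and residue field of order
$q$. We write $G$ for $\PGL_d(F)$. Parabolic induction is normalized.

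\subsection{Spherical representations}

Let $Z$ be the affine variety of multisets $z=\{z_1,\dots,z_d\}$ of
complex numbers with product $1$. It parameterizes the irreducible
spherical representations $\pi_z$ of $G$, and the Satake isomorphism
identifies the spherical Hecke algebra $\cH$ with $\C[Z]$ \cite{C}.
The operator $A_j$ becomes $q^{j(d-j)/2}$ times the $j$th elementary
symmetric function. Call $z$ \emph{tempered} if all $|z_i|=1$. The set
$\fS_d$ corresponds exactly to the tempered $z$ \cite{Cw}.

A joint eigenvector on $\Gamma\bs\B$ with parameter $z$ generates a
unitary copy of $\pi_z$ in $L^2(\Gamma\bs G)$, which is
infinite-dimensional unless the eigenvector is trivial. Trivial
eigenvectors have $\max|z_i|=q^{(d-1)/2}$.

\begin{lem}\label{large}
Suppose that $0<a<d$, that $|z_1|=\dots=|z_a|=q^{(d-a)/2}$, and that
the other $|z_j|$ are smaller. Then $\pi_z$ is not both unitary and
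infinite-dimensional.
\end{lem}

\begin{proof}
Let $g_n$ be diagonal, with $a$ entries $\varpi^n$ and $d-a$ entries
$1$. By Macdonald's formula \cite[III.(2.2), V.\S3]{M}, the spherical
function of $\pi_z$ at $g_n$, $n\ge1$, is a fixed positive constant
times
\[
q^{-na(d-a)/2}\sum_{|J|=a}c_Jz_J^n,\qquad
z_J=\prod_{i\in J}z_i,\quad
c_J=\prod_{i\in J,\ j\notin J}\frac{z_i-q^{-1}z_j}{z_i-z_j}.
\]
For $J_0=\{1,\dots,a\}$, the coefficient $c_{J_0}$ is finite and
non-zero, and $|z_{J_0}|=q^{a(d-a)/2}>|z_J|$ for all $J\ne J_0$. The
sum over $J\ne J_0$ satisfies the linear recurrence in $n$ whose roots
are these $z_J$. By continuity, this remains true when some $z_i$
coincide. That sum is therefore $o(|z_{J_0}|^n)$, and the spherical
function does not vanish at infinity. But the matrix coefficients of
an infinite-dimensional irreducible unitary representation of $G$ do
vanish at infinity \cite{HM}.
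\end{proof}

\subsection{Orbital integrals and cuspidal support}

An invertible element of a central simple algebra, or its class modulo
scalars, is \emph{elliptic} if its reduced characteristic polynomial is
irreducible and separable.

Let $P\in F[x]$ be monic and separable of degree $d$, with $P(0)\ne0$.
Put $E=F[x]/(P)$, let $\gamma\in E$ be the class of $x$, and fix a Haar
measure on $S=E^\times/F^\times$. Embedding $E$ in $\M_d(F)$, we set
\[
O_P(\varphi)=\int_{S\bs G}\varphi(g^{-1}\gamma g)\,dg,
\qquad \varphi\in C_c^\infty(G).
\]
Let $\Delta$ be a central division algebra of degree $d$ over $F$, and
$G'=\Delta^\times/F^\times$, a compact group. If $P$ is irreducible,
then $E$ embeds in $\Delta$ and the same formula defines
$O_P(\varphi')$ for $\varphi'\in C^\infty(G')$. Otherwise we put
$O_P(\varphi')=0$. The functions $\varphi$ and $\varphi'$ \emph{match}
if $O_P(\varphi)=O_P(\varphi')$ for all $P$.

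An irreducible representation of $\GL_n(F)$ is a subquotient of the
representation induced from a unique multiset of supercuspidal
representations, called its \emph{support}. A \emph{segment} is a
support
\[
\{\rho|\det|^{(1-s)/2},\ \rho|\det|^{(3-s)/2},\ \dots,\
\rho|\det|^{(s-1)/2}\}
\]
with $\rho$ supercuspidal. We use four standard facts.

\begin{enumerate}
\item[(L1)] (Bernstein \cite{BD}.) The supports of the irreducible
representations of $G$ form a disjoint union of affine varieties, each
an orbit under unramified twisting. Given a compact open subgroup,
those representations which have a fixed vector lie over a finite
union $\Omega$ of components. Each $b\in\C[\Omega]$, extended by zero,
acts functorially on all smooth representations, and on
$C_c^\infty(G)$ so that $\pi(b\varphi)=b\circ\pi(\varphi)$. It acts by
the scalar $b(\omega)$ on a representation of support $\omega$ which is
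irreducible, or parabolically induced from an irreducible one.

\item[(L2)] (Kazhdan \cite[Thm.~B]{Ka}.) If $\tr\pi(\varphi)=0$ for
all irreducible $\pi$, then $\varphi$ is a sum of commutators. In
particular all $O_P(\varphi)$ vanish.

\item[(L3)] (Zelevinsky \cite[\S\S7, 9]{Z}.) An irreducible
representation whose support is not a segment is, in the Grothendieck
group, a combination of properly induced representations with the same
support. The support of a tempered representation is a union of
segments with $\rho$ unitary.

\item[(L4)] (Lemaire \cite{Le}.) Characters are locally integrable
functions. Properly induced characters vanish on elliptic elements, so
by Weyl's integration formula they vanish on any $\varphi$ with
$O_P(\varphi)=0$ for all reducible $P$.
\end{enumerate}

Let $\Omega_0\subset\Omega$ be the set of supports of supercuspidal
and of one-dimensional representations of $G$. It is finite, because
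two of its points in the same component differ by an unramified
character of order dividing $d$.

\subsection{Euler--Poincar\'e functions}

Let $r\ge0$. For an order $\fA$ in $\M_d(F)$ or in $\Delta$, let
$U_r(\fA)$ be the image in $G$ or $G'$ of
$\fA^\times\cap(1+\varpi^r\fA)$. The groups $U_r(\cO_\Delta)$ are
normal in $G'$ and form a basis of neighborhoods of $1$. For a cell
$\tau$ of $\B$, let $G_\tau$ be its setwise stabilizer, and
$\fA_\tau$ the order preserving all the lattices of its vertices.
Define
\[
\varphi_r=\sum_{\tau\in G\bs\B}(-1)^{\dim\tau}\,
\frac{1_{U_r(\fA_\tau)}}{\vol(G_\tau)},
\qquad
\varphi'_r=\frac{1_{U_r(\cO_\Delta)}}{\vol(G')},
\]
where $\tau$ runs over representatives of the finitely many orbits of
cells.

\begin{prop}\label{match}
The functions $\varphi_r$ and $\varphi_r'$ match.
\end{prop}

\begin{proof}
Both orbital integrals vanish unless $\gamma$ can be scaled so that
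$\gamma^{\pm1}$ and $Y=(\gamma-1)/\varpi^r$ are integral over $\cO$.
Assume this has been done. If $c\gamma\in\fA^\times\cap(1+\varpi^r\fA)$
with $c\in F^\times$, then the eigenvalues show that $c$ is a unit
congruent to $1$ modulo $\varpi^r$. Hence $\gamma\in U_r(\fA)$ if and
only if $Y\in\fA$. In particular, $O_P(\varphi'_r)$ is $1/\vol(S)$ for
irreducible $P$, and $0$ otherwise.

Let $X\subset\B$ be the subcomplex spanned by the $Y$-stable lattices.
Splitting $G$ into double cosets $SgG_\tau$ gives
\[
O_P(\varphi_r)=\sum_{\tau\in S\bs X}
\frac{(-1)^{\dim\tau}}{\vol(S\cap G_\tau)}.
\]
The complex $X$ is non-empty, as $Y$ is integral. In the apartment of
lattices $\bigoplus\varpi^{x_i}\cO e_i$ attached to any basis, it is
cut out by the inequalities $x_i-x_j\le\nu(Y_{ij})$. So $X$ is convex,
hence contractible. It is also finite modulo $S$. Indeed, $\cO[Y]$
contains some $\varpi^N\cO_E$, so a $Y$-stable lattice $M$ lies
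between $\varpi^N\cO_EM$ and $\cO_EM$, and $E^\times$ is transitive on
the $\cO_E$-lattices.

If $P$ has $t$ irreducible factors, then $S$ has a discrete cocompact
subgroup $\Lambda\cong\Z^{t-1}$. It acts freely on the cells of $X$,
and the sum above equals $\chi(\Lambda\bs X)/\vol(\Lambda\bs S)$. Now
$\Lambda\bs X$ has the homotopy type of a $(t-1)$-dimensional torus,
so its Euler characteristic is $1$ if $t=1$, and $0$ otherwise.
\end{proof}

\begin{prop}\label{vanish}
Assume that $d$ is prime or that $r=0$. If $b\in\C[\Omega]$ vanishes
on $\Omega_0$, then $O_P(b\varphi_r)=0$ for all $P$.
\end{prop}

\begin{proof}
Let $\pi$ be irreducible with support $\omega\in\Omega$, and suppose
that $\tr\pi(\varphi_r)\neq0$. By Proposition \ref{match}, (L4) and
(L3), $\omega$ is a segment, of some length $s$ dividing $d$. If $d$
is prime, then $s=1$ or $s=d$. If $r=0$, then $\pi$ has an
Iwahori-fixed vector, so $\omega$ consists of characters \cite{C} and
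$s=d$. In each case $\omega\in\Omega_0$. Thus $\tr\pi(b\varphi_r)=0$
for every irreducible $\pi$, and (L2) applies.
\end{proof}

\section{From the division algebra to the split group}\label{compare}

We return to the notation of the Introduction. Let $\A$ be the ring of
ad\`eles of $k$. For $\nu\notin T$ we identify $G'(k_\nu)$ with
$G(k_\nu)$, with the same Haar measure, in a way which respects
integral points for almost all $\nu$.

\subsection{The elliptic terms}

A function $f\in C_c^\infty(G(\A))$ acts on $L^2(G(k)\bs G(\A))$ by an
operator $R(f)$ with kernel
$\cK_f(x,y)=\sum_{\gamma\in G(k)}f(x^{-1}\gamma y)$. Put
\[
J(f)=\int_{G(k)\bs G(\A)}\ \sum_{\gamma\text{ elliptic}}
f(x^{-1}\gamma x)\,dx .
\]
Call $f$ \emph{elliptic} if $f(x^{-1}\gamma x)=0$ for all
$x\in G(\A)$ and all non-elliptic $\gamma\in G(k)$. In that case
$J(f)=\int\cK_f(x,x)\,dx$. We define $R'$, $J'$ and elliptic functions
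on $G'$ in the same way. Since $G'(k)\bs G'(\A)$ is compact,
$J'(f')=\tr R'(f')$ for elliptic $f'$.

The elliptic conjugacy classes of $G(k)$ correspond to the monic
irreducible separable $P\in k[x]$ of degree $d$, up to scaling the
roots by $k^\times$. Let $e(P)$ be the number of scalings which fix
$P$, and let $E=k[x]/(P)$. The centralizer in $G(k)$ of an element of
the class contains $E^\times/k^\times$ with index $e(P)$. So for
$f=\bigotimes f_\nu$, unfolding gives
\begin{equation}\label{unfold}
J(f)=\sum_P\frac{\vol(E^\times\A^\times\bs\A_E^\times)}{e(P)}
\prod_\nu O_P(f_\nu).
\end{equation}
The volumes are finite because $E$ is a field. Only finitely many
classes meet the support of $f$. Indeed, the group of id\`ele classes
of norm one is compact, so after scaling the coefficients of such a
$P$ lie in a fixed compact subset of $\A$. The integral therefore
converges absolutely.

\begin{prop}\label{JJ}
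Let $f=\bigotimes f_\nu$ and $f'=\bigotimes f'_\nu$. If $f_\nu$ and
$f'_\nu$ match for $\nu\in T$ and are equal for $\nu\notin T$, then
$J(f)=J'(f')$.
\end{prop}

\begin{proof}
By the Skolem--Noether theorem, $J'(f')$ has the same expansion
\eqref{unfold}, restricted to those $P$ for which $E$ embeds in $D$.
By the Albert--Brauer--Hasse--Noether theorem, these are the $P$ which
stay irreducible at all $\nu\in T$. Their terms agree on the two
sides. For any other $P$, we have $O_P(f_\nu)=0$ at some $\nu\in T$.
\end{proof}

\subsection{An auxiliary place}

Let $w\notin T$, and let $\cI\subset G(\cO_w)$ be the Iwahori subgroup
of matrices which are upper triangular modulo $\varpi_w$. Let $L$ be
the characteristic function of
$\cI\operatorname{diag}(\varpi_w,1,\dots,1)\cI$, divided by
$\vol(\cI)$. Like every double coset, it is invertible in the
convolution algebra of bi-$\cI$-invariant functions \cite{IM}.

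\begin{lem}\label{aux}
Let $f^w$ be a test function on the ad\`eles away from $w$, for $G$ or
for $G'$. Then $L^n\otimes f^w$ is elliptic for all large $n$.
\end{lem}

\begin{proof}
Let $P$ be the characteristic polynomial of a rational element with a
conjugate in the support. An element of $\supp(L^n)$ is represented by
an integral matrix whose determinant has valuation $n$, and whose
reduction is triangular with exactly one zero on the diagonal. So, at
$w$, one root of $P$ is smaller in absolute value than all the others
by the factor $|\varpi_w|^n$. At each $\nu\ne w$, the ratios of the
roots are bounded by a constant $c_\nu\ge1$ which depends only on
$f^w$, and $c_\nu=1$ for almost all $\nu$.

Suppose that $P=P_1P_2$ is a proper factorization over $k$, with the
small root in $P_1$. The product $u$ of all the ratios $\alpha/\beta$,
over the roots $\alpha$ of $P_1$ and $\beta$ of $P_2$, lies in
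$k^\times$. Then
\[
1=\prod_\nu|u|_\nu\le|\varpi_w|^n\prod_{\nu\ne w}c_\nu^{d^2},
\]
which fails for large $n$. So $P$ is irreducible. It has a simple
root, and is therefore separable.
\end{proof}

\section{Automorphic representations of the split group}\label{global}

\begin{thm}[{Lafforgue \cite[Thm.~VI.10]{L}}]\label{Laf}
Every local component of a unitary cuspidal representation of
$\GL_n(\A)$ is tempered.
\end{thm}

Fix $\theta\in T$ and a compact open subgroup $K=\prod K_\nu$ of
$G(\A)$ with $K_{\nu_0}=G(\cO_{\nu_0})$. From now on $\Omega$ and
$\Omega_0$ refer to $K_\theta\subset G(k_\theta)$, while $Z$, $\cH$ and
$q$ refer to $\nu_0$. The algebra
$\C[\Omega\times Z]=\C[\Omega]\otimes\cH$ acts on $K$-fixed vectors,
and on bi-$K$-invariant test functions.

Consider the representations
\begin{equation}\label{ind}
\Ind\bigl(\sigma_1|\det|^{s_1}\otimes\dots\otimes
\sigma_t|\det|^{s_t}\bigr)
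\end{equation}
which have trivial central character and a non-zero $K$-fixed vector.
Here $t\ge1$, $d=d_1+\dots+d_t$, each $\sigma_i$ is a unitary cuspidal
representation of $\GL_{d_i}(\A)$, and $s_i\in\C$. Such a
representation has a support $\omega\in\Omega$ at $\theta$ and a
Satake parameter $z\in Z$ at $\nu_0$. Let
$\Sigma\subset\Omega\times Z$ be the set of all these pairs.

\begin{prop}\label{kill}
The set $\Sigma$ is Zariski closed. If $\mu\in\C[\Omega\times Z]$
vanishes on $\Sigma$, then $\cK_{\mu f}=0$ for every bi-$K$-invariant
test function $f$.
\end{prop}

\begin{proof}
Cusp forms of given level and central character form a
finite-dimensional space \cite[Cor.~1.2.3]{H}. So the representations
\eqref{ind} fall into finitely many families, in each of which only
$s=(s_i)$ varies. Since $|\det|^{s_i}$ is periodic in $s_i$, a family
is a closed subvariety of $(\C^\times)^t$. Its map to $\Omega\times Z$
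is algebraic. It is also proper, because a bound on $z$ bounds the
$|\operatorname{Re}s_i|$. Hence $\Sigma$ is closed.

The pseudo-Eisenstein series of these families, which for $t=1$ are
the cusp forms, span a dense subspace of $L^2(G(k)\bs G(\A)/K)$
\cite[II.1.12]{MW2}. They are the images, under $G(\A)$-equivariant
maps, of $K$-fixed algebraic sections $s\mapsto\Phi(s)$ of
\eqref{ind}. The element $\mu$ multiplies $\Phi(s)$ by its value at a
point of $\Sigma$, which is zero. So $R(\mu f)=\mu\circ R(f)=0$, and
the kernel of this operator, being locally constant, vanishes.
\end{proof}

\begin{prop}\label{key}
Let $(\omega,z)\in\Sigma$ with $\omega\in\Omega_0$. If $\pi_z$ is
unitary and infinite-dimensional, then $z$ is tempered.
\end{prop}

\begin{proof}
Let $(\omega,z)$ come from \eqref{ind}. If $t=1$, the claim is
Theorem \ref{Laf}. Suppose that $t>1$. Then $\omega$ is not
supercuspidal, so it consists of the characters $\chi|\cdot|^j$ with
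$j=\frac{1-d}2,\frac{3-d}2,\dots,\frac{d-1}2$, for a unitary $\chi$.

By Theorem \ref{Laf} at $\theta$ and (L3), the exponents $j$ which
come from the $i$th factor form a union of strings of step $1$, all
centered at $\operatorname{Re}s_i$. Two concentric strings in the same
class modulo $\Z$ overlap, while the exponents are distinct. Hence
each factor contributes a single string, and these strings partition
the exponents. The lowest string has some length $a<d$, and so its
center is $-(d-a)/2$. The other centers are larger.

By Theorem \ref{Laf} at $\nu_0$, the $i$th factor contributes $d_i$
entries of $z$, of absolute value $q^{-\operatorname{Re}s_i}$. Thus
$a$ entries have absolute value $q^{(d-a)/2}$ and the others are
smaller. This contradicts Lemma \ref{large}.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}(a)}\label{proofs}

Let $U(I)=\prod_{\nu\ne\nu_0}U(I)_\nu$, where $U(I)_\nu$ is the
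subgroup of $G'(\cO_\nu)$ of elements congruent to $1$ modulo $I$.
Then $\Gamma(I)=G'(k)\cap G(F)U(I)$, so $\Gamma(I)\bs G(F)$ is an open
$G(F)$-orbit in $G'(k)\bs G'(\A)/U(I)$.

Suppose that $\Gamma(I)\bs\B$ has a non-trivial joint eigenvector whose
parameter $z$ is not tempered. Extend it by zero to a function on
$G'(k)\bs G'(\A)$.

We first choose test functions. For each $\nu\in T$, take $r_\nu$ with
$U_{r_\nu}(\cO_{D_\nu})\subset U(I)_\nu$. If $d$ is prime, let $\theta$
be any place of $T$. In the situation of Theorem \ref{T2}(a), let
$\theta$ be a place of $T$ not dividing $I$, and take $r_\theta=0$.
Pick $w\notin T\cup\{\nu_0\}$ with $U(I)_w=G(\cO_w)$. Put $K_w=\cI$,
$K_{\nu_0}=G(\cO_{\nu_0})$, and $K_\nu=U(I)_\nu$ at the remaining
places outside $T$. For $\nu\in T$, let $K_\nu\subset G(k_\nu)$ be so
small that $\varphi_{r_\nu}$ is bi-$K_\nu$-invariant. Define
\[
f_n=\bigotimes_{\nu\in T}\varphi_{r_\nu}\ \otimes\ L^n\ \otimes
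\bigotimes_{\nu\notin T\cup\{w\}}\frac{1_{K_\nu}}{\vol(K_\nu)},
\]
and define $f'_n$ likewise, using $\varphi'_{r_\nu}$.

Let $V$ be the finite-dimensional space of functions on
$G'(k)\bs G'(\A)$ fixed by
$\prod_{\nu\in T}U_{r_\nu}(\cO_{D_\nu})\times\prod_{\nu\notin T}K_\nu$.
The operator $R'(f'_n)$ is the projection onto $V$ followed by $cL^n$,
for a constant $c>0$. The action of $\cH$ on $V$ is diagonalizable,
and its eigenspace $V_z$ is non-zero and stable under $L$.

By Propositions \ref{kill} and \ref{key}, the set of $z'\in Z$ such
that $(\omega,z')\in\Sigma$ for some $\omega$ in the finite set
$\Omega_0$ is Zariski closed, and does not contain $z$. Choose
$h\in\cH$ with $h(z)=1$ which vanishes on this set and at all the
other parameters occurring in $V$. As a function on $\Omega\times Z$,
it vanishes on $\Sigma\cap(\Omega_0\times Z)$. By the Nullstellensatz,
after replacing $h$ by a power,
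\[
h=\mu+\sum_i b_i\otimes h_i,
\]
where $\mu$ vanishes on $\Sigma$, each $b_i\in\C[\Omega]$ vanishes on
$\Omega_0$, and $h_i\in\cH$.

By Lemma \ref{aux}, the functions $hf'_n$ and $\mu f_n$ are elliptic
for all large $n$. For such $n$,
\begin{align*}
c\,\tr(L^n\mid V_z)=\tr R'(hf'_n)
 &=J(hf_n) &&\text{by Proposition \ref{JJ}}\\
 &=J(\mu f_n)
   &&\text{by Proposition \ref{vanish} and \eqref{unfold}}\\
 &=0 &&\text{by Proposition \ref{kill}.}
\end{align*}
Hence $L$ is nilpotent on $V_z$. Since $L$ is invertible, $V_z=0$, a
contradiction. \qed

\section{Composite degree}\label{composite}

Let $d=ms$ with $m,s>1$. To prove Theorem \ref{T2}(b), we show that
the Hecke eigenvalues of a residual representation of $G$ occur on
$G'$. This section uses the following additional facts.

\begin{enumerate}
\item[(G1)] (\cite{MW1}.) The discrete spectrum of $\GL_n$ consists,
with multiplicity one, of the irreducible quotients $\Pi(\sigma,l)$ of
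$\Ind(\sigma|\det|^{(l-1)/2}\otimes\dots\otimes
\sigma|\det|^{(1-l)/2})$, where $\sigma$ is unitary cuspidal on
$\GL_{n/l}$.

\item[(G2)] (\cite[Ch.~VI]{MW2}.) The rest of $L^2(G(k)\bs G(\A))$ is
a sum of direct integrals, over compact families of unitary twists, of
representations induced from the discrete spectrum of proper Levi
subgroups.

\item[(G3)] (\cite[Thm.~4.4]{JS}.) The Satake parameters of
\eqref{ind} at almost all places determine the multiset
$\{\sigma_i|\det|^{s_i}\}$.

\item[(L5)] An irreducible representation of $G(k_\nu)$ whose support
is a segment has a non-zero character on the elliptic set. Indeed, it
agrees there, up to sign, with the character of a square-integrable
representation \cite[\S\S2, 9]{Z}, which has norm one on that set
\cite{Ba}.
\end{enumerate}

The next lemma takes the place of truncation.

\begin{lem}\label{count}
Let $f$ and $h$ be bi-$K$-invariant test functions on $G(\A)$, such
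that all the convolutions $f_n=f*h^n$ are elliptic. There are finite
sets $X_n$ of size $O(n^{d-1})$, increasing to $G(k)\bs G(\A)/K$, such
that $\cK_{f_n}(x,x)=0$ for $x\notin X_n$.
\end{lem}

\begin{proof}
For integers $\lambda_1\ge\dots\ge\lambda_d=0$, put
$a_\lambda=\operatorname{diag}(\varpi^{-\lambda_1},\dots,
\varpi^{-\lambda_d})\in G(F)$. By reduction theory \cite[I.2.1]{MW2},
$G(\A)=\bigcup_\lambda G(k)a_\lambda C$ for a compact set $C$. The
height
\[
\|g\|=\prod_\nu\frac{\max_{i,j}|g_{ij}|_\nu^d}{|\det g|_\nu}
\]
is submultiplicative and bounded on compact sets. So it is at most
$c^{n+1}$ on $C\supp(f_n)C^{-1}$, for some $c>1$.

If $\cK_{f_n}(x,x)\ne0$ for some $x\in a_\lambda C$, then
$\|a_\lambda^{-1}\gamma a_\lambda\|\le c^{n+1}$ for an elliptic
$\gamma\in G(k)$. For each $l<d$, this $\gamma$ has a non-zero entry
$\gamma_{ij}$ with $j\le l<i$. The product formula gives
\[
q^{d(\lambda_l-\lambda_{l+1})}\le q^{d(\lambda_j-\lambda_i)}
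\le\|a_\lambda^{-1}\gamma a_\lambda\|\le c^{n+1}.
\]
Only $O(n^{d-1})$ values of $\lambda$ satisfy
$q^{d(\lambda_l-\lambda_{l+1})}\le c^{n+1}$ for all $l$. Let $X_n$ be
the image of the corresponding sets $a_\lambda C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
We start from the same residual representation as \cite{LSV}. There is
a cuspidal representation $\sigma$ of $\PGL_m(\A)$ which is
supercuspidal on $T$ and spherical at $\nu_0$, by the usual
Poincar\'e series argument. Namely, take a test function
$\psi=\bigotimes\psi_\nu$ with $\psi(1)\ne0$, which is a supercuspidal
matrix coefficient at each $\nu\in T$ and is spherical at $\nu_0$.
Shrink its support at another place until it contains no rational
point except $1$. Then $g\mapsto\sum_{\gamma\in\PGL_m(k)}\psi(\gamma g)$
is a non-zero cusp form, and we may take for $\sigma$ any constituent
of the representation it generates.

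Put $\Pi=\Pi(\sigma,s)$. By Theorem \ref{Laf}, its parameter $z$ at
$\nu_0$ has $\max|z_i|=q^{(s-1)/2}$. So $z$ is neither tempered nor
the parameter of a trivial eigenvector.

For $\nu\in T$, the support of $\Pi_\nu$ is a segment. By (L5), there
is $f_\nu$ supported on elliptic elements with
$\tr\Pi_\nu(f_\nu)\ne0$. It is matched by the function
\[
f'_\nu(\gamma')=\frac1{\vol(G'(k_\nu))}\int_{G(k_\nu)}
f_\nu(g^{-1}\gamma g)\,dg,
\]
where $\gamma$ and $\gamma'$ are elliptic with the same characteristic
polynomial, and $f'_\nu=0$ elsewhere. This function is smooth, because
regular orbital integrals are locally constant and $f_\nu$ has compact
support in the elliptic set.

Choose a finite set $W\supset T$ of places, not containing $\nu_0$,
outside which $\Pi$ is spherical. For $\nu\in W-T$, take any
$f_\nu=f'_\nu$ with $\tr\Pi_\nu(f_\nu)\ne0$. Outside $W$, take the
units of the spherical Hecke algebras. This defines $f$ and $f'$, with
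$\tr\Pi(f)\neq0$. Let $K$ and $K'$ be compact open subgroups, equal to
$G(\cO_\nu)$ outside $W$, under which they are bi-invariant. Let $V$ be
the space of functions on the finite set $G'(k)\bs G'(\A)/K'$.

The spherical Hecke algebra $\cH^W$ outside $W$ acts on $\Pi^K$ by a
character $\xi$. The exponents $\frac{1-s}2,\dots,\frac{s-1}2$ cannot
be split into several strings centered at $0$. So by (G1) and (G3),
$\xi$ occurs in no other discrete representation, and in no family of
(G2). At level $K$ there are finitely many of each, by \cite{H} and
(G1), and the families are compact. Hence $\xi$ is an isolated point of
the joint spectrum of $\cH^W$ on $L^2(G(k)\bs G(\A)/K)$, with
eigenspace $\Pi^K$. Let $Q$ be the projection onto $\Pi^K$.

Suppose that $\xi$ does not occur in $V$. By the Stone--Weierstrass
theorem, some $h\in\cH^W$ has $\xi(h)=1$, and has norm at most $1/2$
both on $V$ and on the orthogonal complement of $\Pi^K$. Put
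$f_n=f*h^n$ and $f'_n=f'*h^n$. These functions are elliptic, because
of their components at $T$. Proposition \ref{JJ} gives
\[
J(f_n)=\tr R'(f'_n)=O(2^{-n}).
\]
On the other hand, let $e_x$ be the characteristic function of
$x\in G(k)\bs G(\A)/K$, scaled to have norm one. Since
$\|R(f_n)-R(f)Q\|=O(2^{-n})$, Lemma \ref{count} gives
\[
J(f_n)=\sum_{x\in X_n}\langle R(f_n)e_x,e_x\rangle
=\sum_{x\in X_n}\langle R(f)Qe_x,e_x\rangle+O(n^{d-1}2^{-n}).
\]
As $Q$ has finite rank, this tends to $\tr\Pi(f)\ne0$, a
contradiction.

So $V$ contains a non-zero $\cH$-eigenfunction with parameter $z$.
After a right translation at the places other than $\nu_0$, it does
not vanish identically on $G(F)$. The translate is fixed by some
$U(I_0)$. Its restriction to $G(F)$ is an eigenvector with parameter
$z$ on $\Gamma(I)\bs\B$, for every non-zero $I\subset I_0$. None of
these quotients is Ramanujan.
\end{proof}

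\end{document}
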